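\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tight Bounds for Online Packing of Cubes and Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how much volume can always be packed into a cube when the objects arrive one by one and can never be moved. We show that every sequence of three-dimensional cubes of total volume at most $1/4$ can be packed online into the unit cube. This is optimal for axis-parallel packings, even offline. Together with earlier results for $d\ge4$, it shows that the online and offline critical densities for cubes coincide in every dimension $d\ge3$.

We also determine the critical density for balls in the $d$-dimensional cube up to a factor of $1+o(1)$ as $d\to\infty$. Online as well as offline, the critical volume is $(1+o(1))\,e^2\sqrt{d/2}\;e^{-\sqrt{2d}}$ times the volume of the inscribed ball.
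\end{abstract}

\section{Introduction}

It is NP-hard to decide whether given squares~\cite{Leung} or circles~\cite{DFL} fit into a square. This motivates sufficient conditions that depend only on the total volume. The \emph{critical density} of a class of objects is the supremum of all $\delta$ such that every set of these objects with total volume at most $\delta$ fits into the unit cube. For the \emph{online critical density}, each object must receive its final position before the next one is revealed.

Several offline values are known exactly. Two cubes with side slightly above $1/2$ do not fit into the $d$-dimensional unit cube, and the resulting bound $2^{1-d}$ is tight by the work of Moon and Moser~\cite{MoonMoser} and Meir and Moser~\cite{MeirMoser}. Two equal objects are also the worst case for circles. Their critical density is $\pi/(3+2\sqrt2)\approx0.5390$ in a square~\cite{FMS} and $1/2$ in a circular container~\cite{FKS}. All these results rely on sorting the input by size. So the basic question is whether the same densities can be reached online.

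In the plane, the known online bounds are well below the offline ones. For squares, Januszewski and Lassak~\cite{JL} achieved $5/16$. This was raised to $1/3$ by Han, Iwama and Zhang~\cite{HIZ}, to $11/32$ by Fekete and Hoffmann~\cite{FH}, and to $2/5$ by Brubach~\cite{Brubach}; see~\cite{GHK} for a recent account. For circles in a square, Fekete, von H\"oveling and Scheffer~\cite{FHS} obtained $0.350389$.

More is known for cubes in higher dimensions. In 1997, Januszewski and Lassak~\cite{JL} proved that any sequence of cubes of total volume at most $2^{1-d}$ can be packed online if $d\ge5$. Januszewski and Zielonka~\cite{JZ} later proved the same for $d=4$. For $d=3$, the bound in~\cite{JL} is $3/16$, and to our knowledge it has remained open whether $1/4$ can be reached. For balls in a cube, we are not aware of an earlier asymptotically tight bound, even offline.

\subsection{Our Results}

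We give two results in which an online algorithm matches the offline bound. Throughout, cubes are axis-parallel, and two objects \emph{overlap} if their interiors intersect.

\begin{theorem}\label{thm:cubes}
Every online sequence of three-dimensional cubes with total volume at most $1/4$ can be packed into the unit cube. The constant $1/4$ cannot be increased.
\end{theorem}

Combining this with~\cite{JL,JZ} leaves only the planar case open.

\begin{corollary}
For every $d\ge3$, the online critical density for packing $d$-dimensional cubes into a cube equals the offline value $2^{1-d}$.
\end{corollary}

Our second result concerns the problem of~\cite{FHS} in high dimension. The \emph{weight} of a $d$-dimensional ball of diameter $D$ is $D^d$, which is its volume divided by that of the ball inscribed in the unit cube. Let $\beta_{\rm on}(d)$ and $\beta_{\rm off}(d)$ be the online and offline critical densities for balls, measured in weight.

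\begin{theorem}\label{thm:balls}
As $d\to\infty$, both $\beta_{\rm on}(d)$ and $\beta_{\rm off}(d)$ are equal to
\[(1+o(1))\,e^2\sqrt{d/2}\;e^{-\sqrt{2d}}.\]
\end{theorem}

The upper bound comes from about $\sqrt{d/2}$ equal balls. Two equal balls give only $\Theta(e^{-\sqrt d})$, so the planar worst case does not persist in high dimension.

We use several known ideas. Rounding sides to $2^{-i}$ and $2^{-i}/3$ and subdividing recursively are standard in online bin packing~\cite{CR,ES}. Buffers, packings that grow towards each other, and a corner kept for one huge object appear in~\cite{FH,Brubach}. For balls, the upper bound is Plotkin's averaging argument~\cite{Plotkin}, and the algorithm uses Hadamard codes, greedy code construction~\cite{Gilbert}, and Spencer's hyperbolic cosine potential~\cite{Spencer}.

Sections~\ref{sec:cubes} and~\ref{sec:balls} describe the two algorithms. Section~\ref{sec:analysis} contains all proofs.

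\section{Packing Cubes into a Cube}\label{sec:cubes}

The algorithm runs two strategies that do not consult each other. \emph{Floor Packing} starts at the bottom of the container and \emph{Octant Packing} starts at the top.

\subsection{Preliminaries for the Algorithm}

We scale the container to $[0,12]^3$, so the total volume is at most $432$. The coordinates are $x,y,z$, with $z$ vertical. Table~\ref{tab:classes} classifies the cubes. There is at most one huge cube.

\begin{table}[ht]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}\toprule
Class & Side & Packed by\\\midrule
huge & more than $6$ & Section~\ref{sec:huge}\\
large & $(4,6]$ & Octant Packing\\
medium & $(3,4]$ & Floor Packing\\
small & $(2,3]$ & Octant Packing\\
tiny, type B & $2^{-i}\cdot(3/2,2]$, $i\ge0$ & Floor Packing\\
tiny, type A & $2^{-i}\cdot(1,3/2]$, $i\ge0$ & Octant Packing\\\bottomrule
\end{tabular}
\medskip
\caption{The classes of cubes in a container of side $12$.}\label{tab:classes}
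\end{table}

Tiny cubes of type A are collected in \emph{A-boxes}, which are cubes of side $3/2$. Those of type B are collected in \emph{B-boxes} of side $2$. For each type we keep a list of free subcubes. We round the side of a new tiny cube up to the end of its interval and take a smallest free subcube that is big enough. If there is none, we \emph{request} a new box and take it instead. While the chosen subcube is bigger than the rounded cube, we split it into eight equal parts, add seven of them to the list, and continue with the eighth. It remains to say where the requested boxes are located.

\subsection{Floor Packing (FP)}

The \emph{block} $abc$ is the cube $4(a,b,c)+[0,4]^3$. FP opens blocks $T_1,\dots,T_{15}$ in the order
\[000,\ 100,\ 200,\ 010,\ 020,\ 110,\ 210,\ 120,\ 220,\ 221,\ 222,\ 021,\ 022,\ 121,\ 122.\]
It also has two buffers, which overlap none of these blocks. The \emph{first buffer} $([0,6]^2\setminus(4,6]^2)\times[4,6]$ consists of eight B-boxes. The \emph{second buffer} $[6,12]\times[0,4]\times[4,6]$ consists of six B-boxes.

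A medium cube opens the next block and is pushed into the vertex of that block nearest to the origin. A request for a B-box is served by the first of the following steps that applies.
\begin{itemize}
\item \textbf{Step (1):} Take an unused box of the first buffer.
\item \textbf{Step (2):} If at least three blocks have been opened, take an unused box of the second buffer.
\item \textbf{Step (3):} Take the next unused box of a shared block.
\item \textbf{Step (4):} Open the next block, call it \emph{shared}, split it into eight B-boxes ordered by increasing $x$, and take the first one.
\end{itemize}

\subsection{Octant Packing (OP)}

The \emph{octant} $abc$ is the cube $6(a,b,c)+[0,6]^3$. OP opens octants $O_1,\dots,O_7$ in the order
\[001,\ 101,\ 011,\ 111,\ 110,\ 010,\ 100.\]
A large cube opens the next octant and is pushed into the corner of the container that belongs to it. Octants opened for small cubes and A-boxes are \emph{divided} into eight \emph{cells} of side $3$. The cells are ordered as follows, with ties broken arbitrarily.
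\begin{itemize}
\item In $O_1,O_2,O_3$ we go through the four vertical columns one by one, upper cell first. A column is \emph{inner} if it lies in $\{x\ge3,\ y\ge3\}$, and \emph{outer} otherwise. In $O_1$, the single inner column comes last. In $O_2$ and $O_3$, the order is outer, inner, outer, inner.
\item In $O_4$, the four cells with $z\ge9$ come first.
\item In $O_5$ and $O_6$, the four cells with $y\ge9$ come first.
\item In $O_7$, the four cells with $x\ge9$ come first.
\end{itemize}
We list the cells of all divided octants, octant by octant. A small cube uses the first unused cell that accepts it. A request for an A-box takes the next unused box of a \emph{shared} cell. If there is no such box, the first unused cell becomes shared and is split into A-boxes. In both cases, we open and divide the next octant if no suitable cell exists. The boxes of a shared cell are taken by increasing $x+y$ in $O_1$, and from top to bottom elsewhere.

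The lower cells of the five inner columns are \emph{critical}, as a huge cube may reach into them. A non-critical cell accepts every small cube, which is pushed into its vertex with smallest $x$, smallest $y$ and largest $z$. Critical cells obey two special rules.
\begin{itemize}
\item \textbf{Rule (1):} Let $u$ be the side of the small cube in the cell above, or $u=3$ if that cell is shared. A small cube of side $s$ is accepted if and only if $u+s\le\lambda$, where $\lambda=4.6$ in $O_1,O_2$ and $\lambda=5.3$ in $O_3$. It is then placed in the column with its top at height $12-u$.
\item \textbf{Rule (2):} If a critical cell is shared, its boxes inside $[4.5,12]^2\times[6,7.5]$ are discarded. This leaves seven boxes in $O_1$, and six in $O_2$ or $O_3$.
\end{itemize}

\subsection{The Huge Cube}\label{sec:huge}

If at most five blocks have been opened when the huge cube arrives, it goes into the corner $(12,12,0)$. In this case FP replaces $T_6$ and $T_7$ by the blocks $021$ and $022$. Otherwise, the huge cube goes into the corner $(12,12,12)$.

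\section{Packing Balls into a Cube}\label{sec:balls}

Now the container is $[-\frac12,\frac12]^d$. We fix $\eps\in(0,1)$ and take $d$ sufficiently large in terms of $\eps$. All asymptotic estimates may depend on $\eps$, but not on the input.

\subsection{Preliminaries for the Algorithm}

Let $m=\sqrt{d/2}$ and $U=(1+1/m)^{-d}=(1+o(1))e^{1-2m}$. The value claimed in Theorem~\ref{thm:balls} is $(1+o(1))\,emU$. We pack any sequence with
\begin{equation}\label{eq:budget}
\sum_i D_i^d\le e^{1-3\eps}mU<1.
\end{equation}
For a ball of diameter $D$, let $\rho=D/(1-D)$ and $\alpha=2(\rho-m)$. Put $\tau=(\ln d)/100$ and $\gamma=1/2000$. The ball is \emph{large} if $\alpha\ge-\tau$, \emph{medium} if $\alpha<-\tau$ and $D\ge1-\gamma$, \emph{small} if $1/16<D<1-\gamma$, and \emph{tiny} if $D\le1/16$.

Choose a power of two $M\in[d^{0.53},2d^{0.53})$ and let $d'=2M\lfloor d/(2M)\rfloor$. Take a Hadamard matrix of order $M$ whose first row consists of ones. In each row, repeat each entry $d'/M$ times and append $d-d'$ zeros. This gives orthogonal vectors $h_0,\dots,h_{M-1}$ of squared norm $d'$.

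A vector is \emph{alternating} if its first $d'$ coordinates consist of consecutive pairs $\pm(1,-1)$ and the others are zero. As $d'/M$ is even, alternating vectors are orthogonal to every $h_l$.

\subsection{Corner Packing (CP)}

We number the large and medium balls in order of arrival. Ball $i$ gets the center $(1-D_i)v_i/2$ for some $v_i\in\{-1,1\}^d$. Roughly, we need $\ip{v_i}{v_j}\le-m(\alpha_i+\alpha_j)$. We get there by starting from nearly orthogonal vectors and flipping a few signs. Define
\begin{gather*}
b_i=\max(\alpha_i+\eps,-1),\qquad w_i=\frac{b_i+1}{2\sqrt m},\qquad z_i=\frac{b_i-1}{2\sqrt m},\\
C_i=\sum_{j<i}c_j^2,\qquad c_i=w_i(1+C_i).
\end{gather*}
Medium balls have $w_i=c_i=0$. The \emph{slack} of ball $i$ is $t_i=0$ if it is large, and $t_i=\min(-\alpha_i,m)\ge\tau$ if it is medium. Let $\eta=d^{-1/5}$. Each ball receives a base vector $g_i$, and we write $S_i=\sum_{j<i}c_jg_j$.
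\begin{itemize}
\item \textbf{Step (1):} If ball $i$ is large, let $g_i=\pm h_l$ for an unused index $l\ge1$, with the sign that minimizes $\sum_{k=1}^d\cosh S_{i+1}(k)$. If it is medium, let $g_i$ be a uniformly random alternating vector.
\item \textbf{Step (2):} Put $p_i=z_ih_0-w_iS_i$ and $\mu_i=(1-\eta)(g_i+p_i)$. Draw $v_i\in\{-1,1\}^d$ with independent coordinates and mean $\mu_i$. Write $\xi_i=v_i-\mu_i$.
\item \textbf{Step (3):} Among the possible outcomes of Steps (1) and (2), use the lexicographically first one with
\begin{align}
|\ip{\xi_i}{h_l}|&\le d^{0.45}&&\text{for all }l,\label{eq:a}\\
\ip{\xi_i}{v_j}&\le d^{0.45}+mt_j/8&&\text{for all }j<i,\label{eq:b}\\
\ip{g_i}{v_j}&\le m(t_i+t_j)/8&&\text{for all }j<i\text{, if ball $i$ is medium}.\label{eq:c}
\end{align}
\end{itemize}
Thus CP is deterministic. Probability only serves to show that such an outcome exists.

\subsection{Small and Tiny Balls}

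A set is \emph{$\delta$-separated} if its points have pairwise distance at least $\delta$. Small balls are centered at distinct points of a fixed maximal $1$-separated subset of $[-\gamma/2,-\gamma/4]^d$.

The diameter of a tiny ball is rounded up to a power of two, $\delta$. The ball goes into a \emph{layer} of thickness $\delta$ perpendicular to the first axis. The available centers in this layer lie on its middle hyperplane, and their other coordinates form a maximal $\delta$-separated subset of $[1/8,1/4]^{d-1}$. We open a new layer only if all layers of this thickness are full. Layers are stacked without gaps, starting at $-1/2$.

\section{Analysis of the Algorithms}\label{sec:analysis}

Any failure occurs after finitely many objects, so it suffices to consider finite sequences. We first treat cubes and then balls.

\subsection{Analysis of FP and OP}

Let $V_F$ and $V_O$ be the total volumes of the cubes given to FP and OP. In this subsection, we imagine that both strategies can open further blocks and octants, without critical cells, when their lists are exhausted. We will see that this never happens.

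\begin{lemma}\label{lem:boxes}
If $r\ge1$ A-boxes have been requested, the cubes of type A have volume greater than $r-1$. For $r\ge1$ B-boxes, the cubes of type B have volume greater than $\frac{27}8(r-1)$.
\end{lemma}
\begin{proof}
Free subcubes of a given size are created only if there are none, so there are at most seven of each size below that of a box. As only finitely many sizes occur, the free volume is less than that of one box. Hence the rounded cubes have more volume than $r-1$ boxes. A cube of type A fills more than a fraction $(2/3)^3$ of its rounded cube, and a cube of type B more than $(3/4)^3$.\qed
\end{proof}

\begin{lemma}\label{lem:FP}
If $t\ge1$ blocks have been opened, then $V_F>27t$. The following amounts may all be added to the right-hand side:
\begin{itemize}
\item[(a)] $s^3-27$ for a medium cube of side $s$;
\item[(b)] $13.5$ if at least five boxes of the last shared block are used;
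\item[(c)] $20.25$ if some $T_i$ with $i\ge4$ is shared.
\end{itemize}
\end{lemma}
\begin{proof}
A block that is not shared holds a medium cube. Suppose that $q\ge1$ blocks are shared. Then the first buffer and all shared blocks but the last have no unused box. If $r$ boxes are used in the last shared block and $r'$ in the second buffer, then $8q+r+r'$ boxes were requested. By Lemma~\ref{lem:boxes}, they hold a volume above $27q+\frac{27}8(r-1+r')$. In case (c), Step (2) of FP ensures $r'=6$.\qed
\end{proof}

The next lemma shows that leaving room for the huge cube costs very little.

\begin{lemma}\label{lem:OP}
Suppose that $k\ge1$ octants have been opened. Let $j\in\{1,\dots,8\}$ be the position of the last used cell within the last divided octant, or $j=8$ if no octant is divided. Then
\begin{equation}\label{eq:OP}
V_O\ge64(k-1)+8j-19\ge64k-75.
\end{equation}
Moreover:
\begin{itemize}
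\item[(a)] For a large cube of side $\ell$, we may add $\ell^3-64$ to these bounds.
\item[(b)] If the last used cell is the fifth cell of $O_4$, we may add $s^3-8$ if it holds a small cube of side $s$, and $r-1$ if it is shared and $r$ of its boxes are used.
\item[(c)] If $V_O<56$, then OP uses at most the first seven cells of $O_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Each undivided octant holds a large cube, of volume above $64$. We give every cell with a small cube that cube's volume as \emph{credit}. A shared cell gets the number of its used boxes, except that the last shared cell gets one less. By Lemma~\ref{lem:boxes}, the total credit is at most the volume in the divided octants. Let $n$ be the position of the last used cell in the list of all cells. For~\eqref{eq:OP}, it suffices to show that the total credit is at least $8n-19$.

The \emph{loss} of a cell is $8$ minus its credit. Shared cells are created in list order, and only the last one can have unused boxes. It loses at most $8$. Any other shared cell has a loss only if it is critical, namely $1$ in $O_1$, and $2$ in $O_2$ or $O_3$. Call an unused cell among the first $n$ a \emph{hole}. If there is no hole, the total loss is at most $8+9$.

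Otherwise, let $X$ be the first hole. No cell after $X$ is shared, since $X$ would have been taken instead. Every hole is critical, and its two neighbors in the list are used. Its successor holds a small cube that the hole rejected, so $u+s>\lambda$ in the notation of Rule (1). The triples formed by the holes and their neighbors are disjoint, as critical cells are at least four positions apart.

If the predecessor of a hole holds a small cube, the triple has credit $u^3+s^3>2\cdot2.3^3>24$, and hence no loss. This applies to every hole after $X$. If the predecessor of $X$ is shared, then $X$ and its successor together lose at most $8$. In $O_3$ they lose less than $4$, because there $s>2.3$ and $s^3>12$. Finally, all shared critical cells precede $X$. So the total loss is at most
\[8+(1+2)+8=19\ \text{ if }X\subset O_1\cup O_2,\qquad 8+7+4=19\ \text{ if }X\subset O_3.\]

This proves~\eqref{eq:OP} and (a). The cell in (b) lies in no triple. We counted its credit as $8$ if it holds a small cube and as $0$ if it is shared, which gives (b).

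In (c) there is no large cube. The first seven cells to be used are those of $O_1$, and none of them is critical. At the moment when an eighth cell is used, all used cells except possibly the last shared one have credit at least $8$. So $V_O\ge56$ from then on.\qed
\end{proof}

\subsection{Analysis of Packing Cubes into a Cube}

Let $V=V_F+V_O\le432$, and let $t$, $k$ and $j$ be as above. Lemmas~\ref{lem:FP} and~\ref{lem:OP} give $t\le15$ and $k\le7$, so the lists of blocks and octants suffice. If there is a huge cube, then $V<216$ and $t\le7$. By construction, two cubes placed by the same strategy do not overlap.

\begin{lemma}\label{lem:collision}
No cube placed by FP overlaps a cube placed by OP.
\end{lemma}
\begin{proof}
The first buffer lies in the octant $000$, which is never opened. The second one lies in $O_7$, and an overlap there would give $V\ge(64\cdot7-75)+3\cdot27>432$. If a replacement block of Section~\ref{sec:huge} is used, then $V_O<216-162=54$. By Lemma~\ref{lem:OP}(c), OP then stays in $O_1$, which overlaps no block. So we may assume that the original list of blocks is used.

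No block overlaps $O_1$ or $O_2$. For $k\ge3$, let $f(k)$ be the index of the first block that overlaps $O_k$:
\[
\begin{array}{c|ccccc}
k&3&4&5&6&7\\\hline
f(k)&12&10&6&4&2\\
\ 64k-75+27f(k)\ &\ 441\ &\ 451\ &\ 407\ &\ 417\ &\ 427\
\end{array}
\]
Suppose that two cubes overlap. As $f$ is decreasing, we have $t\ge f(k)$, so the last row is a lower bound for $V$. This forces $k\in\{5,6,7\}$. It also forces $t=f(k)$, since $407+27>432$. Hence one of the two cubes lies in $T_t$ and the other one in $O_k$. We find a contradiction in each of three cases.

\emph{Case 1: $O_k$ is divided.} Its first four cells do not overlap $T_t$. Thus $j\ge5$ and $V\ge407+32>432$.

\emph{Case 2: $O_k$ holds a large cube of side $\ell$, and $T_t$ holds a medium cube of side $s$.} They project to $[12-\ell,12]$ and $[4,4+s]$ on the $y$-axis if $k\in\{5,6\}$, and on the $x$-axis if $k=7$. So $\ell+s>8$ and $\ell^3+s^3>128=64+27+37$. Parts (a) of Lemmas~\ref{lem:FP} and~\ref{lem:OP} give $V\ge407+37>432$.

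\emph{Case 3: $T_t$ is shared.} If $k\in\{5,7\}$, then $O_k$ lies in $x\ge6$, while the first four boxes of $T_t$ lie in $x\le6$. So Lemma~\ref{lem:FP}(b) applies. If $k\in\{5,6\}$, then Lemma~\ref{lem:FP}(c) applies. For $k=5,6,7$, we obtain the lower bounds $440.75$, $437.25$ and $440.5$ for $V$.\qed
\end{proof}

\begin{lemma}\label{lem:huge}
The huge cube overlaps no other cube.
\end{lemma}
\begin{proof}
Let $H$ be the huge cube and $h$ its side. We have $h^3\le432-V$ and $V<216$. In particular $h<8$, so $H$ lies in $\{x>4,\ y>4\}$. Thus it avoids both buffers and all outer columns.

\emph{Case 1: $H=[12-h,12]^2\times[0,h]$.} The blocks $T_1,\dots,T_5$ and the two replacement blocks lie in $x\le4$ or in $y\le4$. By~\eqref{eq:OP}, we have $k\le4$, so OP uses only upper octants. A large cube of side $\ell$ touches the ceiling, and $(\ell+h)^3\le4(\ell^3+h^3)\le12^3$ shows that it does not overlap $H$. Upper cells lie in $z\ge9$. This leaves the critical cells and the lower cells of $O_4$.

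If a critical cell is used, then $k\ge2$ or $j=8$. Hence $V\ge45$ and $h<7.4$. So $H$ avoids all boxes allowed by Rule (2), and all cubes accepted by Rule (1) with $\lambda=4.6$. If a critical cell of $O_3$ is used, then $k=4$, or $k=3$ and $j\ge4$. Hence $V\ge141$ and $h<6.7$. So $H$ also avoids the cubes accepted with $\lambda=5.3$.

If a lower cell of $O_4$ is used, then $k=4$ and $j\ge5$. Now $173+8j\le V<216$ forces $j=5$ and $V\ge213$, so $h<6.1$. The extra term in Lemma~\ref{lem:OP}(b) must be less than $3$. A small cube in this cell therefore has $s^3<11$ and lies in $z>6.7$. If the cell is shared, at most three of its boxes are used, and they lie in $z\ge7.5$.

\emph{Case 2: $H=[12-h,12]^3$.} Here $t\in\{6,7\}$, and all opened blocks lie in $z\le4$, below $H$. We have $V_O<54$, so only the first seven cells of $O_1$ can be used. The first six belong to outer columns.

Suppose that the seventh cell, $[3,6]^2\times[9,12]$, is used. The credits from the proof of Lemma~\ref{lem:OP} give $V_O\ge48$. So $h^3\le222$, and $H$ lies in $\{x>5.9,\ y>5.9\}$. If the cell holds a small cube of side $s$, then $40+s^3\le V_O<54$. This gives $s<2.5$, so the cube lies in $x<5.5$. If the cell is shared with $r$ used boxes, then $48+(r-1)<54$. So $r\le6$, and each used box lies in $x\le4.5$ or in $y\le4.5$.\qed
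\end{proof}

By Lemmas~\ref{lem:collision} and~\ref{lem:huge}, the algorithm always produces a packing. On the other hand, every cube of side above $1/2$ in the unit cube contains the center in its interior, so two such cubes never fit. This proves Theorem~\ref{thm:cubes}.

\subsection{Analysis of CP}

The weight of a ball is $(1+1/\rho)^{-d}=Ue^{\varphi(\alpha)}$, where
\[\varphi(\alpha)=d\ln\Big(1+\frac{\alpha}{2m(\rho+1)}\Big)=-d\ln\Big(1-\frac{\alpha}{2\rho(m+1)}\Big),\qquad\rho=m+\frac\alpha2.\]
The function $\varphi$ is increasing. Since $d=2m^2$, the two expressions give
\begin{equation}\label{eq:phi}
\varphi(\alpha)=\alpha+o(1)\ \text{ for }|\alpha|\le\ln d,\qquad
\varphi(\alpha)\ge2\alpha\ \text{ for }-m\le\alpha\le0.
\end{equation}
By~\eqref{eq:budget}, $\sum_ie^{\varphi(\alpha_i)}\le e^{1-3\eps}m$. So $\alpha_i\le\ln d$ for all $i$, and there are at most $em\,e^{2\tau}=O(d^{0.52})$ large balls. In particular, Step (1) never runs out of vectors $h_l$.

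The next lemma is where the constant of Theorem~\ref{thm:balls} enters.

\begin{lemma}\label{lem:p}
We have $\|p_i\|_\infty\le\eta$, and hence $\mu_i\in[-1,1]^d$. Moreover, $p_i$ is a linear combination of the $h_l$ whose coefficients have absolute sum $O(\ln d)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:phi}, the sum of $e^{b_i}$ over all $i$ with $b_i>-1$ is at most $e^{1-\eps}m$. For $b\ge-1$, we have $(b+1)^2\le4e^{b-1}$ and $b+1\le e^b$. Hence
\[\sum_iw_i^2\le e^{-\eps}<1,\qquad\sum_iw_i\le2\sqrt m.\]
Summing the inequalities
\[\frac1{1+C_i}-\frac1{1+C_{i+1}}=\frac{c_i^2}{(1+C_i)(1+C_{i+1})}\le w_i^2\]
gives $1+C_i\le K:=1/(1-e^{-\eps})$, and so $c_i\le Kw_i$.

The average of $\cosh(a+c)$ and $\cosh(a-c)$ is $\cosh a\cosh c\le e^{c^2/2}\cosh a$. By the choice of signs in Step (1), this yields $\sum_k\cosh S_i(k)\le de^{K/2}$, so $\|S_i\|_\infty=O(\ln d)$. Both $w_i$ and $|z_i|$ are $O(d^{-1/4}\ln d)$. Therefore $\|p_i\|_\infty=O(d^{-1/4}\ln^2d)\le\eta$, and $|z_i|+w_i\sum_jc_j=O(\ln d)$.\qed
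\end{proof}

We use two standard bounds for a sum $Y$ of independent variables with mean zero~\cite{BLM}. If there are at most $n$ summands, each ranging over an interval of length at most $L$, then $\Pr(Y>a)\le\exp(-2a^2/(nL^2))$ by Hoeffding's inequality. If all summands have absolute value at most $2$, then $\Pr(Y>a)\le\exp(-a^2/(2\operatorname{Var}Y+4a/3))$ by Bernstein's inequality.

\begin{lemma}\label{lem:exists}
In every round of CP, some outcome satisfies~\eqref{eq:a}--\eqref{eq:c}.
\end{lemma}
\begin{proof}
We fix the earlier rounds and show that the probabilities of all violations add up to $o(1)$.

Given $g_i$, the first $d'$ coordinates of $\mu_i$ have absolute value at least $(1-\eta)^2$. So the variances of the coordinates of $\xi_i$ sum to at most $4\eta d+2M\le5d^{0.8}$. Consider the conditions~\eqref{eq:a}, and the conditions~\eqref{eq:b} for large balls $j$. There are $O(M)$ of them. By Bernstein's inequality, each fails with probability at most $2\exp(-d^{0.1}/11)$.

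Next we apply Hoeffding's inequality. Condition~\eqref{eq:b} for a medium ball $j$ fails with probability at most $\exp(-t_j^2/256)$. The product in~\eqref{eq:c} is a sum of at most $d/2$ independent terms in $[-2,2]$, so~\eqref{eq:c} fails with probability at most $\exp(-(t_i+t_j)^2/512)$. It remains to sum these bounds over $j$.
\begin{itemize}
\item Large balls $j$ contribute at most $M\exp(-\tau^2/512)=o(1)$.
\item For the medium balls with $t_j<m$, we have $\sum_je^{-2t_j}\le em$ by~\eqref{eq:phi}. They contribute at most $2em\max_{t\ge\tau}\exp(2t-t^2/512)=o(1)$.
\item There are at most $(1-\gamma)^{-d}\le e^{d/1999}$ medium balls, as the total weight is below $1$. Those with $t_j=m$ contribute at most $2e^{d/1999-d/1024}=o(1)$.\qed
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:CP}
No two balls placed by CP overlap.
\end{lemma}
\begin{proof}
Let $j<i$, and let $v_i$ and $v_j$ differ in $\Delta=(d-\ip{v_i}{v_j})/2$ coordinates. Four times the squared distance of the two centers is
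\[d(D_i-D_j)^2+4\Delta(1-D_i)(1-D_j).\]
This is at least $(D_i+D_j)^2$ if $\Delta\ge\rho_i\rho_j$. So it suffices to prove $\ip{v_i}{v_j}\le d-2\rho_i\rho_j$.

We write $v_i=(1-\eta)g_i+(1-\eta)p_i+\xi_i$ and bound the product of each term with $v_j$. If ball $i$ is large, then $g_i$ is orthogonal to $\mu_j$, so $\ip{g_i}{v_j}=\ip{g_i}{\xi_j}=o(m)$ by~\eqref{eq:a}. If it is medium, we use~\eqref{eq:c}. For $\xi_i$ we use~\eqref{eq:b}.

For $p_i$, Lemma~\ref{lem:p} and~\eqref{eq:a} give $\ip{p_i}{\xi_j}=O(d^{0.45}\ln d)=o(m)$. By orthogonality, $\ip{S_i}{g_j}=d'c_j$ and $\ip{S_i}{S_j}=d'C_j$, and $h_0$ is orthogonal to every base vector. The definition of $c_j$ now gives
\[\ip{p_i}{g_j+p_j}=d'(z_iz_j-w_ic_j+w_iw_jC_j)=d'(z_iz_j-w_iw_j)=-\frac{d'}{d}\,m(b_i+b_j).\]
As $b_i,b_j=O(\ln d)$ and $(1-\eta)^2d'/d=1-O(\eta)$, we obtain in total
\begin{equation}\label{eq:have}
\ip{v_i}{v_j}\le m\Big(-b_i+\frac{t_i}4\Big)+m\Big(-b_j+\frac{t_j}4\Big)+o(m).
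\end{equation}
On the other hand, let $a_i=\max(\alpha_i,-m)$. Then $\rho_i\le m+a_i/2$, and $2a_ia_j\le a_i^2+a_j^2$ gives
\begin{equation}\label{eq:need}
d-2\rho_i\rho_j\ge m\Big(-a_i-\frac{a_i^2}{4m}\Big)+m\Big(-a_j-\frac{a_j^2}{4m}\Big).
\end{equation}
For a large ball, we have $b_i\ge a_i+\eps$, $t_i=0$ and $a_i^2/m=o(1)$. For a medium ball, the bracket in~\eqref{eq:have} is $1+t_i/4$, and the one in~\eqref{eq:need} is at least $3t_i/4$, where $t_i\ge\tau$. So each bracket in~\eqref{eq:need} exceeds its counterpart in~\eqref{eq:have} by at least $\eps/2$, which absorbs the error term.\qed
\end{proof}

\subsection{Analysis of Packing Balls into a Cube}

\begin{lemma}\label{lem:lower}
The algorithm packs every sequence that satisfies~\eqref{eq:budget}.
\end{lemma}
\begin{proof}
The large and medium balls lie in the container and form a packing by Lemmas~\ref{lem:p}--\ref{lem:CP}. Let $\kappa_d$ be the volume of the $d$-dimensional ball of radius $1$, and recall that $\kappa_d^{1/d}\to0$. Note that the balls of radius $\delta$ around a maximal $\delta$-separated subset of a region cover that region.

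Thus there are at least $(\gamma/4)^d/\kappa_d>16^d$ centers for the at most $16^d$ small balls. These balls lie in the container because $D<1-\gamma$. Likewise, a full layer of thickness $\delta$ holds a weight of at least
\[\frac{(\delta/2)^d\,(8\delta)^{1-d}}{\kappa_{d-1}}=\frac{8\delta}{16^d\kappa_{d-1}}\ge2\delta.\]
So the full layers have total thickness at most $1/2$. The other layers have distinct thicknesses, with sum at most $1/8$. Hence all layers fit.

Finally, consider the average of the coordinates of a center. It is at most $-\gamma/4$ for a small ball, and at least $1/8-o(1)$ for a tiny ball. For a ball placed by CP it is $o(1)$, since $\ip{v_i}{h_0}=(1-\eta)z_id'+O(d^{0.45})=o(d)$. So centers from two different groups have distance at least $\gamma\sqrt d/5>1$, and their balls do not overlap.\qed
\end{proof}

\begin{lemma}\label{lem:upper}
There is a set of balls of total weight $(1+o(1))e^{1+\eps}mU$ that cannot be packed, even offline.
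\end{lemma}
\begin{proof}
Take $n=\lceil m\rceil$ equal balls with $\alpha=1+\eps$. By~\eqref{eq:phi}, they have the stated weight. In a packing, their centers $x_i$ satisfy $\|x_i\|^2\le d(1-D)^2/4$, so
\[\binom n2D^2\le\sum_{i<j}\|x_i-x_j\|^2\le n\sum_i\|x_i\|^2\le\frac{n^2d(1-D)^2}4.\]
This means $\rho^2\le m^2n/(n-1)=m^2+(1+o(1))m$. But $\rho=m+(1+\eps)/2$ gives $\rho^2>m^2+(1+\eps)m$, a contradiction.\qed
\end{proof}

For every $\eps\in(0,1)$ and all sufficiently large $d$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[e^{1-3\eps}mU\le\beta_{\rm on}(d)\le\beta_{\rm off}(d)\le(1+o(1))e^{1+\eps}mU.\]
This proves Theorem~\ref{thm:balls}.

\section{Conclusion}

Knowing the input in advance does not increase the critical density for cubes in any dimension $d\ge3$. For balls in a cube, it increases the critical density by a factor of at most $1+o(1)$. The latter result is asymptotic only, and we have not tried to optimize the dimension from which our estimates apply.

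We do not settle the planar cases. It remains open whether density $1/2$ for squares and density $\pi/(3+2\sqrt2)$ for circles can be reached online.

\end{document}
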